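\documentclass[nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Gowdy Cosmological Models from Dilaton--Axion Horizons at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $S^1\times S^2$ Gowdy cosmological models of $4D$ Einstein--Maxwell dilaton--axion theory for arbitrary dilaton and axion couplings $a$ and $b$. They emerge from a Cauchy horizon on which six functions can be prescribed near their Kerr values. Each model either ends in a second smooth horizon or develops a curvature singularity. We prove that a second horizon forces an explicit quartic expression in the charges to vanish to leading order. This expression is identically zero only for the Einstein--Maxwell, Kaluza--Klein and heterotic couplings. For all other couplings the singular models are open and dense in the family. In particular, in Einstein--Maxwell--dilaton theory with $a\neq0,\sqrt3$, a Kerr black hole loses its regular inner horizon when it is given a small electric charge.
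\end{abstract}

\maketitle

\section{Introduction}

Inhomogeneous cosmologies allow one to follow the low--energy string equations through a strong field regime, and black hole interiors are a convenient source of them. In general relativity the Schwarzschild interior is a Kantowski--Sachs universe \cite{ks}, and Obreg\'on, Quevedo and Ryan \cite{oqr} recognized the region between the Kerr horizons as an $S^1\times S^2$ Gowdy model \cite{gowdy}. Cisneros--P\'erez, Herrera--Aguilar, Mej\'\i a--Ambriz and Rojas--Mac\'\i as \cite{chmr} carried this over to the heterotic Einstein--Maxwell dilaton--axion (EMDA) theory and obtained Gowdy models with finitely many parameters. Their method needs an exact rotating solution with two horizons.

Much more is now known in general relativity. Hennig and Ansorg \cite{ha} proved that every vacuum $S^1\times S^2$ Gowdy model with a regular past horizon and nonzero angular momentum has a regular future horizon. There are Einstein--Maxwell and $S^3$ versions of this theorem \cite{ah,hennig}, all based on soliton methods. For a general dilaton coupling the hidden symmetry behind these methods is absent \cite{ggk}, and the rotating black holes have been obtained perturbatively or numerically \cite{chlc,hrs}. Gowdy models with general couplings have been studied on $T^3$ \cite{narita}, and second horizons have been studied for static dyons \cite{ptw,dav,gjn}. The static case does not decide the rotating one, since in the Kerr and Kerr--Sen solutions it is the rotation that creates the inner horizon. Rotating black holes have at most one inner horizon under energy conditions \cite{ylyl}, and none if they carry synchronized complex scalar hair \cite{dhs}. To our knowledge it has remained open whether a rotating dilaton black hole has one.

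In this work we dispense with exact solutions. For all couplings we construct Gowdy models with free functions and follow them to the end of their evolution (Theorem 1). We then find a condition on the charges that a second horizon imposes (Theorem 2). It shows that the two--horizon structure used in \cite{chmr} survives all small charges for exactly three pairs of couplings, one of which is the heterotic pair (Theorem 3).

Several tools come from earlier work. Data on a Cauchy horizon were used in \cite{moncrief,ha}, and our estimates near the end of the evolution follow the low velocity analysis of Ringstr\"om \cite{ring}. Comparing conserved quantities on two horizons is the method of \cite{cly,dhs}. The main new ingredient is a current that is almost conserved for all couplings. It is modelled on the Noether current of the Harrison transformation \cite{harrison,gk}.

\section{The Vacuum Side of the Problem}

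We write the $S^1\times S^2$ Gowdy metrics as
\begin{equation}
ds^2=e^{2(\mu-U)}(-dt^2+d\theta^2)+X(d\varphi+W dy)^2+e^{-2U}\sin^2t\,dy^2,
\qquad X=e^{2U}\sin^2\theta .
\label{metric}
\end{equation}
Here $0<t<\pi$, the coordinate $y$ runs along $S^1$, and $U,\mu,W$ depend on $t$ and $\theta$. Nothing below depends on the period of $y$, so $y$ may be decompactified to give a black hole interior \cite{ha}.

The axes are regular if $U,\mu,W$ are smooth in $\cos\theta$ and $\mu=2U$ at $\theta=0,\pi$. The boundary $t=0$ is a smooth Cauchy horizon if these functions are also smooth in $t^2$ and $\mu,W$ take constant values $\mu_0,W_0$ there. Indeed, the metric then extends in the coordinates $t^2$, $\theta$, $y-e^{\mu_0}\ln t$ and $\varphi+W_0e^{\mu_0}\ln t$. The same applies at $t=\pi$.

We put $\rho=\sin t\sin\theta$, and for one--forms on the $(t,\theta)$ square we define
\[
A\cdot B=-A_tB_t+A_\theta B_\theta,\qquad
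\dv A=\rho^{-1}\left[-\partial_t(\rho A_t)+\partial_\theta(\rho A_\theta)\right].
\]
The twist $\omega$ of $\partial_\varphi$ is given by
\begin{equation}
\partial_tW=\rho\,\omega_\theta/X^2,\qquad \partial_\theta W=\rho\,\omega_t/X^2 .
\label{twist}
\end{equation}
In vacuum $\omega=dY$, and one can take $Y=\pm4J$ on the two axes, where $J$ is the angular momentum.

We call a {\it seed} any vacuum solution (\ref{metric}) with $J\neq0$, regular axes and smooth horizons at both ends. The basic example is the Kerr interior with mass $m$ and $J=m\gamma$, $0<|\gamma|<m$. In terms of the Boyer--Lindquist radius $x=m+\sqrt{m^2-\gamma^2}\cos t$ it has
\[
e^{2U}=x^2+\gamma^2+\frac{2mx\gamma^2\sin^2\theta}{x^2+\gamma^2\cos^2\theta},\qquad
Y=2J(3\cos\theta-\cos^3\theta)+\frac{2J\gamma^2\cos\theta\sin^4\theta}{x^2+\gamma^2\cos^2\theta}.
\]
Our results hold near any seed, however strongly it is distorted away from Kerr.

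\section{The Dilaton--Axion Side of the Problem}

We consider the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[{\cal R}-2(\partial\phi)^2-\tfrac12e^{4a\phi}(\partial\kappa)^2
-e^{-2a\phi}F^2-b\,\kappa F\tilde F\right],
\label{action}
\end{equation}
where $a,b\geq0$ without loss of generality. The theory of \cite{chmr} is $a=b=1$. When $b=0$ we set $\kappa=0$, which gives Einstein--Maxwell--dilaton theory, with the Kaluza--Klein case at $a=\sqrt3$.

The standard reduction along $\partial_\varphi$ \cite{bmg,gk} replaces $F$ by magnetic and electric potentials $u,v$, and gives $\omega=dY+2(u\,dv-v\,du)$. We introduce
\begin{gather*}
A^0=dU,\qquad A^1=d\phi,\qquad A^2=\tfrac12e^{2a\phi}d\kappa,\\
A^3=X^{-1/2}e^{-a\phi}du,\qquad A^4=X^{-1/2}e^{a\phi}(dv-b\kappa\,du),\qquad A^5=\omega/(2X),
\end{gather*}
and $\hat A=A^0+\cot\theta\,d\theta=dX/(2X)$. The reduced Lagrangian is $\rho\,(\hat A\cdot\hat A+\sum_{i=1}^5A^i\cdot A^i)$. Its field equations are
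\begin{equation}
\begin{aligned}
\dv A^0&=1-A^3\!\cdot\! A^3-A^4\!\cdot\! A^4-2A^5\!\cdot\! A^5,&
\dv A^3&=(\hat A+aA^1)\!\cdot\! A^3+2bA^2\!\cdot\! A^4+2A^4\!\cdot\! A^5,\\
\dv A^1&=2aA^2\!\cdot\! A^2-aA^3\!\cdot\! A^3+aA^4\!\cdot\! A^4,&
\dv A^4&=(\hat A-aA^1)\!\cdot\! A^4-2A^3\!\cdot\! A^5,\\
\dv A^2&=-2aA^1\!\cdot\! A^2-2bA^3\!\cdot\! A^4,&
\dv A^5&=2\hat A\!\cdot\! A^5 .
\end{aligned}
\label{div}
\end{equation}
The potentials can be recovered from the $A^i$ precisely when
\begin{equation}
\begin{gathered}
dA^0=dA^1=0,\qquad dA^2=2aA^1\wedge A^2,\qquad dA^3=-(\hat A+aA^1)\wedge A^3,\\
dA^4=-(\hat A-aA^1)\wedge A^4-2bA^2\wedge A^3,\qquad dA^5=-2\hat A\wedge A^5+2A^3\wedge A^4 .
\end{gathered}
\label{curl}
\end{equation}
Write $A^i=P^idt+R^id\theta$ and $\partial_\pm=\partial_t\pm\partial_\theta$, and let $|\cdot|$ be the Euclidean norm. The remaining Einstein equations are
\begin{gather}
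\partial_\theta^2\mu-\partial_t^2\mu=1-2R^0\cot\theta+|P|^2-|R|^2,\label{mu}\\
{\cal C}_\pm\equiv\sin(\theta\pm t)\,\partial_\pm\mu+\rho\mp2\sin t\cos\theta\,\partial_\pm U-\rho\,|P\pm R|^2=0.\label{con}
\end{gather}

Equations (\ref{div}) and (\ref{curl}) form the system
\begin{equation}
\partial_tP+P\cot t=-D^*R+\Gamma_1(P,P)+\Gamma_2(R,R)-e_0,\qquad
\partial_tR=DP+\Gamma_3(P,R).
\label{sys}
\end{equation}
Here $e_0=(1,0,\dots,0)$, the operator $D$ acts on $P^i$ as $\partial_\theta+n_i\cot\theta$ with $(n_i)=(0,0,0,1,1,2)$, and $D^*$ is its adjoint for the measure $\sin\theta\,d\theta$. The $\Gamma$'s are bilinear with constant coefficients, and (\ref{div}) shows that $\Gamma_1(P,P)$ is orthogonal to $P$.

We say that a function has weight $n$ if it is $\sin^n\theta$ times a smooth function of $\cos\theta$. Such a function is a smooth axisymmetric field of spin weight $\pm n$ on $S^2$. Regularity on the axes gives $(P^i,R^i)$ the weights $(0,1)$ for $i=0,1,2$, the weights $(1,0)$ for $i=3,4$, and $(2,1)$ for $i=5$. Then $D$ and $D^*$ are the usual spin raising and lowering operators. The norms
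\[
\|P\|_\ell=\|(1+D^*D)^{\ell/2}P\|_{L^2},\qquad \|R\|_\ell=\|(1+DD^*)^{\ell/2}R\|_{L^2}
\]
are therefore equivalent to the Sobolev norms $H^\ell$ on $S^2$, and the terms with $D$ and $D^*$ cancel in the energy identities of (\ref{sys}). In (\ref{div}) and (\ref{curl}), a product of components of weights $n,n'$ occurs only in the evolution equation of a component of weight $n+n'$ or $|n-n'|$. It is thus a tensor product or a contraction on $S^2$, and the standard product estimate applies:
\begin{equation}
\|\Gamma(f,g)\|_\ell\leq C_\ell\left(\|f\|_\infty\|g\|_\ell+\|f\|_\ell\|g\|_\infty\right),\qquad \|f\|_\infty\leq C\|f\|_2 .
\label{moser}
\end{equation}
Here and below $\|\cdot\|_\infty$ is the supremum norm.

{\it Horizon data} consist of the number $U(0,0)$ and smooth functions $R^i(0,\theta)$ of these weights, with $\int_0^\pi R^0(0,\theta)\,d\theta=0$. We set $P=0$ at $t=0$. There are six functions, or five when $b=0$. The weights show that $u,v,Y$ are constant on each axis. By the symmetries of the Lagrangian we can arrange that $\phi=\kappa=0$ at $t=\theta=0$ and that
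\begin{equation}
(u,v,Y)=\pm(q_m,q_e,Y_0),
\label{axis}
\end{equation}
with the upper sign at $\theta=0$ and the lower one at $\theta=\pi$. Then $q_m,q_e$ are the magnetic and electric charges, and $Y_0/4$ is the angular momentum.

Fix a seed, and let $\cal U$ be the convex set of horizon data with
\[
|U(0,0)-U_{\rm seed}(0,0)|+\|R(0)-R_{\rm seed}(0)\|_{30}<d_0 ,
\]
with the topology of this norm. Constants $C$ may depend on $a$, $b$ and the seed, but not on the data.

\begin{theorem}
For all $a,b$ and every seed there is $d_0>0$ with the following properties. Each element of $\cal U$ determines a unique smooth solution (\ref{metric}) of the theory (\ref{action}) on $0<t<\pi$, with regular axes and a smooth Cauchy horizon at $t=0$. The limit
\[
\beta(\theta)=\lim_{t\to\pi}|P(t,\theta)|\sin t
\]
exists and is continuous in $\theta$ and in the data. If $\beta\equiv0$, then $t=\pi$ is a smooth Cauchy horizon. If $\beta(\theta)>0$ and $0<\theta<\pi$, then observers at fixed $(\theta,\varphi,y)$ reach $t=\pi$ in finite proper time, and the Kretschmann scalar diverges along their world lines.
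\end{theorem}

We call the model {\it singular} if $\beta\not\equiv0$. The proof has five steps.

\medskip\noindent{\it 1. Leaving the horizon.}
In eigenfunctions of $D^*D$ and $DD^*$ with eigenvalue $\xi^2$, the linear homogeneous part of (\ref{sys}) reads
\begin{equation}
\dot P+P\cot t=-\xi R,\qquad \dot R=\xi P .
\label{mode}
\end{equation}
This has a unique solution with $P(0)=0$ and given $R(0)$. For $t\leq\pi/2$ the quantity $P^2+R^2$ does not increase, so the linear evolution increases none of our norms. Duhamel's formula, (\ref{moser}) and the contraction principle give a unique local solution of (\ref{sys}) in $H^\ell$, $\ell\geq2$. It depends analytically on $R(0)$, and it continues in all these spaces as long as $t<\pi$ and $P,R$ stay bounded.

If $f$ is the right hand side of the first equation, then $P\sin t=\int_0^tf\sin t'\,dt'$. Iteration of this formula and of the second equation gives smoothness in $t$ up to $t=0$, and determines the Taylor series from $R(0)$. The symmetry $(t,P)\to(-t,-P)$ makes the series of $P$ odd and that of $R$ even. Hence the potentials and $W$ are smooth in $t^2$ and $\cos\theta$, and $W$ is constant at $t=0$ by (\ref{twist}). Up to signs, the two parts of $F$ are $du\wedge(d\varphi+Wdy)$ and $e^{a\phi-U}\sin t\,(R^4dt+P^4d\theta)\wedge dy$. Both are regular on the axes and on the horizon.

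\medskip\noindent{\it 2. The function $\mu$.}
The source in (\ref{mu}) is smooth and even about both axes. We take the even solution with $\mu=2U(0,0)$ and $\partial_t\mu=0$ at $t=0$. Equations (\ref{div})--(\ref{mu}) give the Bianchi identities $\partial_\mp{\cal C}_\pm=0$. At $t=0$ we have ${\cal C}_\pm=0$, and on the axes
\[
{\cal C}_+=-{\cal C}_-=\cos\theta\sin t\;\partial_t(\mu-2U).
\]
Following the reflected null lines we obtain ${\cal C}_\pm\equiv0$, so $\mu-2U$ is constant on each axis. Both constants vanish, because $U(0,\pi)=U(0,0)$.

\medskip\noindent{\it 3. Reaching $t=\pi$.}
Put $\tau=\pi-t$, $p=P\sin t$ and $r=R\sin t$. Then
\begin{equation}
\partial_tp=-D^*r+\frac{\Gamma_1(p,p)+\Gamma_2(r,r)}{\sin t}-e_0\sin t,\qquad
\partial_tr=Dp+r\cot t+\frac{\Gamma_3(p,r)}{\sin t}.
\label{pr}
\end{equation}
Let $N_\ell^2=\|p\|_\ell^2+\|r\|_\ell^2$. For $t\geq\pi/2$ we have $\cot t\leq0$, so
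\begin{equation}
\partial_tN_\ell\leq C_\ell\,\tau^{-1}\left(\|p\|_\infty+\|r\|_\infty\right)N_\ell+C_\ell\,\tau .
\label{en}
\end{equation}
The seed has $N_{30}=O(\tau)$. Given a small $\eta$, we can therefore choose $\tau_0\leq\eta$, and then $d_0$, so that all solutions from $\cal U$ reach $\tau=\tau_0$ with $N_{30}\leq\eta$ there.

In the rest of this step the constants depend only on $a$ and $b$. Suppose that $\|p\|_\infty+\|r\|_\infty\leq\eta_0$ from $\tau_0$ up to some later time, where $\eta_0\leq1/4$ is a sufficiently small constant of this kind. Then (\ref{en}) gives $N_{30}\leq C\eta(\tau_0/\tau)^{1/8}$. The second equation (\ref{pr}) gives $\partial_t|r|\leq|Dp|-\frac34|r|/\tau$. Integrating it, and using $\|r\|_3\leq\|r\|_0^{9/10}\|r\|_{30}^{1/10}$, we find
\begin{equation}
\|r\|_\infty\leq C\eta(\tau/\tau_0)^{3/4},\qquad \|r\|_3\leq C\eta(\tau/\tau_0)^{1/2}.
\label{r}
\end{equation}
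Since $\Gamma_1(p,p)$ is orthogonal to $p$,
\[
\big|\partial_t|p|\big|\leq C\|r\|_3+C\|r\|^2_\infty/\tau+\tau\leq C\eta\,\tau^{1/2}\tau_0^{-3/2}.
\]
Thus $\|p\|_\infty+\|r\|_\infty\leq C\eta$, which is less than $\eta_0/2$ for small $\eta$. By continuity the solution exists and obeys these bounds up to $t=\pi$. Moreover
\begin{equation}
\big||p|-\beta\big|\leq C\eta(\tau/\tau_0)^{3/2},\qquad \beta\leq1/4 .
\label{beta}
\end{equation}
The convergence is uniform in $\theta$ and in the data, so $\beta$ is continuous.

\medskip\noindent{\it 4. The case $\beta\equiv0$.}
By (\ref{r}) and (\ref{beta}), the coefficient of $N_\ell$ in (\ref{en}) is integrable. Every $N_\ell$ is therefore bounded, and $\|p\|_\ell\leq\|p\|_0^{2/3}\|p\|_{3\ell}^{1/3}=O(\tau)$. Hence $P$ is bounded in every norm. So is $R$, because its equation is linear in $R$. The bound on $N_{30}$ is uniform in the data, which gives
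\begin{equation}
\|P\|_9+\|R\|_8\leq C\qquad(0\leq t<\pi).
\label{unif}
\end{equation}
Now $R$ has a smooth limit $R(\pi)$, and (\ref{pr}) gives $P=O(\tau)$. The system is invariant under $(t,P)\to(\pi-t,-P)$. By uniqueness, our solution is the one that Step 1 produces backwards from $R(\pi)$. The constraints give $\partial_\pm\mu=0$ at $t=\pi$, so this boundary is a smooth horizon.

\medskip\noindent{\it 5. The case $\beta(\theta)>0$.}
Fix such a $\theta\in(0,\pi)$. By (\ref{div}) and (\ref{r}),
\[
\partial_tp^0=-\frac{(p^3)^2+(p^4)^2+2(p^5)^2}{\sin t}+O(\tau^{1/2}).
\]
As $p^0$ is bounded, it has a limit $-\alpha$ with $|\alpha|\leq\beta$, and $\int(p^5)^2d\tau/\tau$ is finite. Since $\tau\partial_tp^5$ is bounded, $p^5\to0$. The constraints give $\tau\partial_\pm\mu\to-\beta^2$. For $\nu=\mu-U$ this means $\tau\partial_\tau\nu\to\beta^2-\alpha$ and $\tau\partial_\theta\nu\to0$. In particular $e^\nu=O(\tau^{-1/2})$, so the proper time is finite and $\tau e^\nu\to0$.

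Let $K$ be the second fundamental form of the slices of constant $t$, in the orthonormal frame read off from (\ref{metric}). The matrix $e^\nu K$ has diagonal $(\partial_t\nu,\,P^0,\,\cot t-P^0)$, and its only off--diagonal entry is $\pm R^5$, between the two Killing directions. Therefore
\[
\tau e^\nu K\to-{\rm diag}(\beta^2-\alpha,\ \alpha,\ 1-\alpha).
\]
Up to signs, the connection coefficients of the slices are $e^{-\nu}$ times $R^0+\cot\theta$, $R^0$ and $P^5$. These three quantities and $\partial_\theta\nu$ are $o(\tau^{-1})$, while $\partial_\theta P$ and $\partial_\theta R$ are $O(\tau^{-9/8})$. So the intrinsic curvature of the slices is $o(\tau^{-2}e^{-2\nu})$. By the Codazzi equation, which contains no derivative of $K_{\theta\theta}$, the same holds for ${\cal R}_{0ijk}$. The Kretschmann scalar is at least $\sum{\cal R}_{ijkl}^2-4\sum{\cal R}_{0ijk}^2$, and the Gauss equation yields
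\[
\liminf_{\tau\to0}\ \tau^4e^{4\nu}\,{\cal R}_{ABCD}{\cal R}^{ABCD}\geq4\left[(\beta^2-\alpha)^2+\alpha^2\right](1-\alpha)^2>0 .
\]
This proves Theorem 1.

\section{The Black Hole Side of the Problem}

We now ask when the second horizon is present. We measure the electromagnetic and scalar data by
\[
\varepsilon=\|(R^3,R^4)(0)\|_8,\qquad \delta=\|(R^1,R^2)(0)\|_8+\varepsilon^2 .
\]
Let $q=q_m+iq_e$. Put $\lambda=|a^2-b^2|$ if $b>0$ and $\lambda=0$ if $b=0$, and define
\begin{equation}
\begin{gathered}
h_1=1-\frac{a^2+2b^2}{3},\qquad h_2=1-a^2,\\
{\cal D}(q)=\left|a\,h_1\,(q_e^4-q_m^4)\right|+\left|b\,q_eq_m\,(h_1q_e^2+h_2q_m^2)\right| .
\end{gathered}
\label{D}
\end{equation}

\begin{theorem}
If $d_0$ is small enough, every model in $\cal U$ with a second horizon satisfies
\begin{equation}
{\cal D}(q)\leq C|q|\left(\varepsilon^3\delta+\lambda\,\varepsilon\delta^2\right).
\label{main}
\end{equation}
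\end{theorem}

The proof compares two calculations of the fluxes through the axes.

\medskip\noindent{\it 1. Size of the matter fields.}
Let $(P',R')$ stand either for the components $i=3,4$ or for $i=1,2$. Their equations can be read as a linear system of the form (\ref{sys}), with coefficients controlled by (\ref{unif}) and a source $f$. The source is zero in the first case and quadratic in $A^3,A^4$ in the second. For $5\leq\ell\leq8$ let $L=\|R'(0)\|_\ell+\sup_t\|f\|_\ell$.

The energy inequality bounds $\|(P',R')\|_\ell$ by $CL$ for $t\leq\pi/2$, and $\|(p',r')\|_\ell$ by $CL$ afterwards. The equation for $R'$ then gives $\|R'\|_{\ell-1}\leq CL(1+|\ln\tau|)$, so
\[
\|\partial_tp'\|_{\ell-2}\leq C\|p'\|_{\ell-2}+CL\,\tau(1+|\ln\tau|).
\]
Since $p'=0$ at $\tau=0$, we obtain $\|P'\|_{\ell-2}\leq CL$, and then $\|R'\|_{\ell-3}\leq CL$. We apply this to $i=3,4$ with $\ell=8$, and next to $i=1,2$ with $\ell=5$. After an integration this gives, uniformly on the square,
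\begin{equation}
A^3,\ A^4,\ u,\ v=O(\varepsilon),\qquad A^1,\ A^2,\ \phi,\ \kappa=O(\delta).
\label{size}
\end{equation}

\medskip\noindent{\it 2. Conserved currents.}
Define
\[
\zeta=\begin{pmatrix}u\\ v\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
V=\begin{pmatrix}e^{-a\phi}&0\\-b\kappa e^{a\phi}&e^{a\phi}\end{pmatrix},\qquad M=V^TV,
\]
so that $(A^3,A^4)^T=X^{-1/2}Vd\zeta$ and $M^{-1}\Omega=\Omega M$. By (\ref{div}), the following Noether currents have zero divergence:
\begin{gather*}
k=\frac{\omega}{X^2},\qquad j=\begin{pmatrix}j_u\\ j_v\end{pmatrix}=\frac{Md\zeta}{X}-\Omega\zeta\,k,\qquad
B_0=\frac{dX}{X}+Yk+2(uj_u+vj_v),\\
B_1=d\phi-\tfrac a2\kappa e^{4a\phi}d\kappa+a(uj_u-vj_v+uv\,k),\qquad
B_2=\tfrac14e^{4a\phi}d\kappa+b\left(uj_v-\tfrac12u^2k\right).
\end{gather*}

Let ${\cal F}_N[A]$ and ${\cal F}_S[A]$ be the limits of $\int_0^\pi\rho A_\theta\,dt$ as $\theta\to0$ and $\theta\to\pi$. All the one--forms we use have bounded time components, so nothing flows through the two horizons, and
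\begin{equation}
\int\rho\,\dv A\;dt\,d\theta={\cal F}_S[A]-{\cal F}_N[A].
\label{gauss}
\end{equation}
Only $dX/X$, $k$ and $j$ contribute to the fluxes. Those of $dX/X$ are $\pm4$. By (\ref{gauss}), $k$ has the same flux $\cal K$ through both axes, and $j$ has the same flux $({\cal J}_u,{\cal J}_v)$. Applying (\ref{gauss}) and (\ref{axis}) to $B_0$, $B_1$ and $B_2$ we find
\begin{gather}
Y_0{\cal K}+2(q_m{\cal J}_u+q_e{\cal J}_v)=-4,\label{smarr}\\
a\,(q_m{\cal J}_u-q_e{\cal J}_v)=0,\qquad b\,q_m{\cal J}_v=0 .\label{bal}
\end{gather}

\medskip\noindent{\it 3. An almost conserved current.}
Consider
\[
H=d\zeta-Y\Omega j-\zeta\,\frac{dX}{X}+M^{-1}dM\,\zeta .
\]
The equation $\dv j=0$ and the first equation (\ref{div}) can be written as
\[
\dv d\zeta=\frac{dX\cdot d\zeta}{X}-M^{-1}dM\cdot d\zeta+\omega\cdot(\Omega j-\zeta k),\qquad
\dv\frac{dX}{X}=-2(A^3\!\cdot\! A^3+A^4\!\cdot\! A^4)-\omega\cdot k .
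\]
They give the exact identity
\begin{equation}
\dv H=2(u\,dv-v\,du)\cdot\Omega j+2(A^3\!\cdot\! A^3+A^4\!\cdot\! A^4)\,\zeta+\dv(M^{-1}dM)\,\zeta .
\label{H}
\end{equation}
To evaluate the last term put $\Sigma=-2(aA^1\sigma_3+bA^2\sigma_1)$, where $\sigma_1,\sigma_3$ are Pauli matrices. Then $M^{-1}dM=V^{-1}\Sigma V$ and $dV\,V^{-1}=\frac12\Sigma+bA^2\Omega$. Using (\ref{div}), $[\sigma_3,\Omega]=2\sigma_1$ and $[\sigma_1,\Omega]=-2\sigma_3$, we get
\begin{equation}
V\dv(M^{-1}dM)V^{-1}=\left[2a^2(A^3\!\cdot\! A^3-A^4\!\cdot\! A^4)-4(a^2-b^2)A^2\!\cdot\! A^2\right]\sigma_3+4b^2A^3\!\cdot\! A^4\,\sigma_1 .
\label{M}
\end{equation}

We now identify two--component vectors with complex numbers. Thus $\zeta$ becomes $\psi=u+iv$, the matrix $\Omega$ becomes $-i$, the vectors $\sigma_3\zeta$ and $\sigma_1\zeta$ become $\bar\psi$ and $i\bar\psi$, and ${\cal J}={\cal J}_u+i{\cal J}_v$. Let $\simeq$ denote equality up to a uniform error $O(\varepsilon^3\delta+\lambda\varepsilon\delta^2)$. By (\ref{size}), $V=1+O(\delta)$ and $X^{-1/2}d\psi=O(\varepsilon)$. Within this error we may drop the term with $A^2\cdot A^2$. In the terms cubic in $\psi$ we may also replace $V$ by $1$ and $j$ by $d\psi/X+i\psi k$. Put $s_\pm=a^2\pm b^2$ and
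\[
T_1=\frac{\bar\psi\,d\psi\cdot d\psi}{X},\quad T_2=\frac{\psi\,d\psi\cdot d\bar\psi}{X},\quad
T_3=i|\psi|^2d\psi\cdot k,\quad T_4=i\psi^2d\bar\psi\cdot k,\quad T_5=\frac{\bar\psi\,d\bar\psi\cdot d\bar\psi}{X}.
\]
The three terms of (\ref{H}) become $T_2+T_4-T_1-T_3$, then $2T_2$, and finally $s_+T_1+s_-T_5$. Hence
\[
\dv H\simeq(s_+-1)T_1+3T_2-T_3+T_4+s_-T_5 .
\]
On the other hand, the conservation of $j$ and $k$ implies
\begin{align*}
\dv(|\psi|^2j)&\simeq T_1+T_2+T_3+T_4,& \dv(\psi^2\bar j)&\simeq2T_2-2T_3,\\
\dv(i|\psi|^2\psi k)&=2T_3+T_4,& \dv\left(\tfrac12\bar\psi^2\bar j+\tfrac i3\bar\psi^3k\right)&\simeq T_5 .
\end{align*}
Multiplied by $s_+-1$, $2-s_+/2$, $2-s_+$ and $s_-$ respectively, these four expressions add up to the one for $\dv H$. So for all couplings the current
\begin{gather*}
\hat H=H-(s_+-1)|\psi|^2j-\left(2-\frac{s_+}2\right)\psi^2\bar j-\frac{s_-}2\,\bar\psi^2\bar j-iG(\psi)\,k,\\
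G(\psi)=(2-s_+)|\psi|^2\psi+\frac{s_-}3\,\bar\psi^3,
\end{gather*}
satisfies $\dv\hat H\simeq0$.

The term $-\psi\,dX/X$ has the flux $-4q$ through both axes. The terms with a coefficient quadratic in $\psi$ also have equal fluxes. Only $iYj$ and $-iGk$ survive in the difference, and (\ref{gauss}) gives
\begin{equation}
Y_0{\cal J}={\cal K}\,G(q)+{\cal E},\qquad |{\cal E}|\leq C(\varepsilon^3\delta+\lambda\varepsilon\delta^2).
\label{key}
\end{equation}

\medskip\noindent{\it 4. Comparison.}
In terms of the constants (\ref{D}),
\[
G(q)=2q_m(h_1q_m^2+h_2q_e^2)+2iq_e(h_1q_e^2+h_2q_m^2).
\]
Multiplying (\ref{smarr}) by $Y_0$ and inserting (\ref{key}), we obtain
\begin{equation}
{\cal K}\,(Y_0^2+4I)=-4Y_0-2\,{\rm Re}(\bar q{\cal E}),\qquad I=h_1(q_e^4+q_m^4)+2h_2q_e^2q_m^2 .
\label{K}
\end{equation}
For small $d_0$, the quantities $I$ and $\bar q{\cal E}$ are small and $Y_0$ is close to its nonzero seed value. So $|{\cal K}|\geq1/C$. Inserting (\ref{key}) in (\ref{bal}) gives
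\[
2{\cal K}\,ah_1(q_m^4-q_e^4)=O(|q||{\cal E}|),\qquad
2{\cal K}\,b\,q_eq_m(h_1q_e^2+h_2q_m^2)=O(|q||{\cal E}|).
\]
This proves Theorem 2.

As a check, take $a=b=0$, where ${\cal E}=0$. With $Y_0=4J$, equations (\ref{key}) and (\ref{K}) give ${\cal K}=-4J/(4J^2+|q|^4)$ and ${\cal J}=-2|q|^2q/(4J^2+|q|^4)$. These are the differences between the angular velocities and between the potentials of the two Kerr--Newman horizons, divided by $(r_+-r_-)/2$.

The function $\cal D$ vanishes identically if and only if $ah_1=0$ and $bh_1=bh_2=0$. The solutions are
\begin{equation}
(a,b)=(0,0),\qquad(\sqrt3,0),\qquad(1,1).
\label{three}
\end{equation}
These are the Einstein--Maxwell, Kaluza--Klein and heterotic couplings. We call a {\it weakly charged family with direction} $\hat q\neq0$ a family of horizon data that tends to those of a seed as a parameter $e$ tends to $0$, with
\[
q=e\hat q+o(e),\qquad \varepsilon=O(e),\qquad \lambda\delta=o(e).
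\]

\begin{theorem}
Let $(a,b)$ be different from the three pairs (\ref{three}).

(i) In a weakly charged family with ${\cal D}(\hat q)\neq0$, the models with small $e\neq0$ are all singular. The condition on $\hat q$ excludes at most finitely many lines through the origin. It excludes none if $a=b$, and only $|\hat q_e|=|\hat q_m|$ if $b=0$.

(ii) The singular models are open and dense in $\cal U$.

For the three pairs (\ref{three}), by contrast, every Kerr seed has weakly charged families with two horizons in every direction.
\end{theorem}

In (i), the left side of (\ref{main}) is $e^4{\cal D}(\hat q)+o(e^4)$ and the right side is $o(e^4)$. A second horizon is therefore impossible for small $e\neq0$, and Theorem 1 applies. The excluded lines are read off from (\ref{D}), where $h_1=h_2=1-a^2$ if $a=b$. The last assertion follows from the known dyonic Kerr--Newman, Kaluza--Klein \cite{kk} and Kerr--Sen \cite{sen,gk} black holes.

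It remains to prove (ii). The singular set is open because $\beta$ is continuous. It is not empty: add to the seed data small constants $R^3,R^4$ in a ratio allowed by (i). Since $\cal U$ is convex, it suffices to show that on a segment in $\cal U$ either all models or only finitely many have a second horizon.

We first show that the solutions leaving a horizon form locally an analytic submanifold. The regular solutions of (\ref{mode}) obey
\begin{equation}
C^{-1}R(0)^2\leq(1+\xi t)(P^2+R^2)\leq CR(0)^2\qquad(t\leq1).
\label{half}
\end{equation}
For $\xi t\leq1$ this follows from $|R|\leq|R(0)|$, which gives $|P|\leq\xi t|R(0)|$ and $|R-R(0)|\leq|R(0)|/2$. It extends to $\xi t\leq2$ because $P^2+R^2$ does not increase and $(P^2+R^2)\sin^2t$ does not decrease. For $\xi t\geq2$ use $E=(P^2+R^2)\sin t+\xi^{-1}PR\cos t$, which is comparable with its first term. It satisfies $\dot E=-PR/(\xi\sin t)$, so $|\dot E|\leq CE/(\xi t^2)$ and $E$ changes by a bounded factor.

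For $w=(P,R)$ put $[w]_t=\|w(t)\|_2+t^{1/2}\|w(t)\|_{5/2}$. By (\ref{half}), the linear evolution has $[w]_t$ comparable with $\|R(0)\|_2$ at every $t\leq1$. By (\ref{moser}), the Duhamel integral of a term $\Gamma(w,w')$ contributes at most $Ct\sup[w]\sup[w']$ to this norm. We can therefore run the contraction of Step 1 of Theorem 1 in the norm $\sup_{t\leq t_0}[w]_t$. Near any given $R(0)$, and for small $t_0$, the map $R(0)\mapsto w(t_0)$ is then analytic from $H^2$ to $H^{5/2}$. In the norm $[\cdot]_{t_0}$ its differential differs from the linear evolution by $O(t_0)$, so it is injective with closed range. By the inverse function theorem, the image of a small neighbourhood is locally the zero set of an analytic map.

Now let $s\in[0,1]$ parametrize a segment in $\cal U$. Let $Z$ be the closed set of parameters with a second horizon, and take $s_*\in Z$. We apply the preceding paragraph backwards from $t=\pi$, near $R(\pi;s_*)$, and call the resulting analytic map $\Psi$. By (\ref{unif}), $\|\partial_tR\|_2\leq C$ on $Z$, so $R(\pi;s)$ is continuous on $Z$ with values in $H^2$. Hence a parameter near $s_*$ lies in $Z$ if and only if $\Psi(w(\pi-t_0;s))=0$. This expression is analytic in $s$. The accumulation points of $Z$ therefore form an open and closed subset of $[0,1]$, so $Z$ is finite or equals $[0,1]$. This proves Theorem 3.

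Part (i) applies to black holes. Consider any family of stationary axisymmetric black holes that depends differentiably on its charge up to the event horizon, and that reduces at zero charge to Kerr with $0<|J|<m^2$ and constant scalars. If $\lambda=0$, its horizon data form a weakly charged family. If $\lambda\neq0$, they do so provided the scalars stay constant at first order in the charge, where they have no source. For a small electric charge, then, the interior contains a curvature singularity in place of a regular inner horizon whenever
\[
a\,(a^2+2b^2-3)\neq0 .
\]

\section{Discussion}

We have obtained $S^1\times S^2$ Gowdy models with free functions for every EMDA coupling, and we have shown that the interval between two horizons used in \cite{chmr} is a special feature of the couplings. In the duality invariant theories $a=b>0$, only the heterotic value lets the Kerr inner horizon survive a small charge. Without an axion, the only nonzero value that does so in every charge direction is the Kaluza--Klein one. For all couplings outside (\ref{three}), the Hennig--Ansorg theorem fails generically near every seed.

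No integrability was assumed, yet the list (\ref{three}) consists of theories whose reduced target space is symmetric \cite{bmg,ggk}. For these, $(Y_0^2+4I)/16$ equals $J^2+|q|^4/4$, $J^2-q_e^2q_m^2$ and $J^2$ respectively. These are the combinations that appear in the known products of horizon areas \cite{cgp}, so $I$ extends the quartic invariant of the charges to arbitrary couplings.

Our results have the following limits. They concern weak matter fields, and the static two--horizon branches of \cite{dav,gjn} show that exceptional solutions can occur elsewhere. We have not constructed black hole exteriors. The curvature is shown to diverge on a nonempty open set of latitudes, which may not be all of them. Finally, for an individual family with ${\cal D}(\hat q)=0$ the question stays open. This includes the dilaton dyons with $|q_e|=|q_m|$, which are also singled out by numerical work on extremal rotating solutions \cite{ext}, and the electric black holes on the ellipse $a^2+2b^2=3$. These cases, and theories with several vector fields and moduli, are the natural next ones to examine.

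\end{document}
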